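\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathscr W}
\newcommand{\A}{\mathscr A}
\newcommand{\OO}{\mathscr O}
\newcommand{\bL}{\mathbf L}
\newcommand{\n}{\mathbf n}
\newcommand{\Mac}{\mathfrak M}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Zhu}{Zh}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{MainTh}{Main Theorem}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Representation theory of even spin $\W_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
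The even spin $\W_\infty$-algebra interpolates the principal $\W$-algebras of types $B$ and $C$ to an arbitrary complex rank. We classify its irreducible quasi-finite highest weight representations and determine their characters. An irreducible highest weight module is quasi-finite exactly when its highest weight is encoded by a rational function. Its character, multiplied by a power of the MacMahon function, is then the limit of explicit irreducible characters of $\W^k(\spn)$ as $n\to\infty$, and so is expressed through affine Kazhdan--Lusztig polynomials. Neither the rank nor the highest weight is assumed to be generic, and rational levels are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Arakawa \cite{A07} computed the character of every irreducible highest weight module over the principal $\W$-algebra of a simple Lie algebra. In the classical types these $\W$-algebras belong to larger families, in which the rank is a complex parameter. The subject of this paper is the character problem for the orthosymplectic family.

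This family is the \emph{even spin $\W_\infty$-algebra}. It was studied by Candu, Gaberdiel, Kelm and Vollenweider \cite{CGKV} and constructed by Kanade and Linshaw \cite{KL}. It is freely generated by fields of weights $2,4,6,\dots$. At generic level its quotients include the principal $\W$-algebras of types $B$ and $C$, the $\Z_2$-orbifolds of those of type $D$, and the orthosymplectic $Y$-algebras of Gaiotto and Rap\v c\'ak \cite{GR,CL}. Most of the last are not principal $\W$-algebras, and \cite{A07} does not apply to them.

The Verma modules of this algebra have infinite-dimensional graded pieces. Hence an irreducible character cannot be expanded in Verma characters, and one must first decide which irreducible modules have a character at all. For the Lie algebra $\W_{1+\infty}$ and its classical subalgebras the latter question was answered by Kac and Radul \cite{KR} and by Kac, Wang and Yan \cite{KWY}. For the non-linear algebra of type $A$ one can use the affine Yangian of $\mathfrak{gl}_1$ \cite{MO,Ts,P16}, and Negu\c t \cite{N} has given shuffle algebra formulas for the $q$-characters of its trigonometric version. These methods depend on a presentation by Drinfeld currents, which we do not have in the even spin case. There, as far as we know, characters have been found only for special families, such as vacuum and degenerate modules \cite{CGKV,GR,P20}.

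\smallskip

Fix $\beta\in\C\setminus\{0,1,-1\}$ and put $h=\beta-\beta^{-1}$. Let $\W_n$ be the universal principal $\W$-algebra $\W^k(\spn)$ at the level given by $k+n+1=\beta^2/2$. Its irreducible highest weight modules $\bL_n(x)$ are labeled by $x\in\C^n$, up to permutations and changes of sign.

For each $\nu\in\C$ we construct the even spin algebra $\W(\nu)$ of rank $\nu$, which surjects onto $\W_n$ when $\nu=n$. On a dense open set of parameters it is the algebra of Kanade and Linshaw (Proposition \ref{Pro:KL}). Its irreducible $\Z_{\ge0}$-graded modules $\bL(X)$ are labeled by the linear functionals $X$ on $\C[x^2]$ with $X(1)=\nu$. The module $\bL_n(x)$ corresponds to $X(f)=\sum_i f(x_i)$. We encode $X$ in the series
\begin{equation}\label{eq:phi}
\varphi_X(u)=\exp\Bigl(\sum_{j\ \mathrm{odd}}\frac{2}{j\,u^{j}}\,
X\bigl((x+\tfrac h2)^j-(x-\tfrac h2)^j\bigr)\Bigr).
\end{equation}

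\begin{MainTh}\label{Main1}
The following conditions on $X$ are equivalent.
\begin{enumerate}
\item $\bL(X)$ is quasi-finite, that is, $\dim\bL(X)_d<\infty$ for all $d$.
\item $\dim \bL(X)_1<\infty$.
\item There is $a=(a_1,\dots,a_{2s})\in\C^{2s}$, for some $s\ge0$, such that
\[
\varphi_X(u)=\prod_{i=1}^{2s}\frac{u+a_i}{u-a_i}.
\]
\end{enumerate}
\end{MainTh}

In case (iii) we write $\bL(a)$ for $\bL(X)$. The rank is then $\nu=\sum_i a_i/h$.

For $m\in\Z_{>0}^{2s}$ put $|m|=\sum_i m_i$, and let $x(a,m)\in\C^{|m|}$ be the vector with entries
\begin{equation}\label{eq:strings}
a_i-(j-\tfrac12)h,\qquad 1\le i\le 2s,\quad 1\le j\le m_i .
\end{equation}
Let $\Mac(q)=\prod_{j\ge1}(1-q^j)^{-j}$ be the MacMahon function. All characters are normalized to begin with $1$.

\begin{MainTh}\label{Main2}
Let $a\in\C^{2s}$ be arbitrary. Then, coefficient by coefficient,
\[
\ch\bL_{|m|}(x(a,m))\le\Mac(q)^{s}\ch\bL(a)\qquad\text{for all }m .
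\]
For every $d$ there is an $N$ such that the two sides agree modulo $q^{d+1}$ whenever $m_i>N$ and $|m_i-m_j|>N$ for all $i\ne j$. In this sense
\[
\ch\bL(a)=\Mac(q)^{-s}\lim_{m\to\infty}\ch\bL_{|m|}(x(a,m)).
\]
\end{MainTh}

The characters under the limit are given by Kazhdan--Lusztig polynomials \cite{A07,KT}. So we obtain a formula for all quasi-finite irreducible modules (Corollary \ref{Co:KL}). It covers the simple quotient of $\W(\nu)$ for every $\nu$, and all irreducible graded modules over every strongly finitely generated quotient. The mere existence of the limit is a stability property of Kazhdan--Lusztig sums in growing rank.

The result has two limitations. We do not give an explicit value of $N$. We also exclude $\beta^2=1$, where the strings \eqref{eq:strings} collapse; this is the linear case, the setting of \cite{KR,KWY}. The theorem of \cite{A07} is an input to our proof and is not reproved.

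\smallskip

The idea is as follows. We realize $\W(\nu)$ as a coideal subalgebra of the algebra $\A(\nu)$ of type $A$. We can then tensor $\bL(a)$ with $s$ shifted vacuum modules of type $A$, each of character $\Mac(q)$. This adds $2s$ free parameters to the highest weight, and for generic parameters the tensor product is irreducible. On a Zariski dense set of parameters the new highest weight has finite rank, and there \cite{A07} applies.

An embedding of the even spin algebra into $\W_{1+\infty}$ was found by Proch\'azka \cite{P20}, by explicit computation following Lukyanov and Fateev. Related comodule structures appear in \cite{FJMV,LV}, and the coproduct in type $A$ is that of \cite{MO,P16}. We construct what we need directly. Recovering characters from large rank is in the spirit of super duality \cite{CLW} and of the asymptotic representations of \cite{HJ}.

\smallskip

Section \ref{sec:finite} reviews the case of finite rank. The algebras $\A(\nu)$ and $\W(\nu)$ are constructed in Section \ref{sec:complex}, and their highest weight modules are introduced in Section \ref{sec:hw}. Main Theorem \ref{Main1} is proved in Section \ref{sec:one}, by identifying the Gram determinants in degree one with Hankel determinants. Section \ref{sec:generic} contains the two generic irreducibility results. Main Theorem \ref{Main2} is deduced from them in Section \ref{sec:char}.

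\medskip

\noindent{\em Notation.} We work over $\C$. Besides $h$ we use the constants
\[
b=\frac1{2\beta},\qquad g=\frac h2-b .
\]
The field of a vector $v$ of weight $\Delta$ is written $\sum_m v_mz^{-m-\Delta}$. A graded module is a module $M=\bigoplus_{d\ge0}M_d$ with $M_0\ne0$ and $v_mM_d\subset M_{d-m}$. We call $M_0$ its top and put $\ch M=\sum_d q^d\dim M_d$.

\section{$\W$-Algebras of Finite Rank}\label{sec:finite}

\subsection{The Setting}
Let $\pi$ be the Heisenberg vertex algebra with $J(z)J(w)\sim(z-w)^{-2}$. By normal ordering we identify $\pi^{\otimes n}$ with $P_n=\C[\partial^lJ_i;\ 1\le i\le n,\ l\ge0]$. The variable $\partial^lJ_i$ has \emph{weight} $l+1$ and \emph{degree} $1$. The \emph{symbol} of an element is its component of top degree. The degree defines a filtration whose associated graded is the commutative differential algebra $P_n$.

For a reflection group $G$ of $\C^n$, let $P_n[G]$ be the differential subalgebra generated by $\C[J_1,\dots,J_n]^G$. It is the coordinate ring of the arc space of $\C^n/G$.

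Let $\alpha_i=e_i-e_{i+1}$ $(i<n)$ and $\alpha_n=2e_n$ be the simple roots of $\spn$. Let $r_i$ be the simple reflections and $W$ the Weyl group. Define Virasoro vectors
\[
T_i=\tfrac14(J_i-J_{i+1})^2+\tfrac h2\partial(J_i-J_{i+1})\quad(i<n),\qquad
T_n=\tfrac12J_n^2+g\,\partial J_n .
\]
Let $K_i\subset\pi^{\otimes n}$ be the tensor product of the Virasoro algebra generated by $T_i$ and the Heisenberg algebra generated by the currents orthogonal to $\alpha_i$. The symbols of $K_i$ span $P_n[\langle r_i\rangle]$. Put
\[
\A_n=\bigcap_{i<n}K_i,\qquad \W_n=\bigcap_{i\le n}K_i .
\]

\subsection{Free Field Realization}

\begin{Pro}[Feigin and Frenkel]\label{Pro:FF}
The Miura map identifies $\W^k(\mathfrak{gl}_n)$, $k+n=\beta^2$, with $\A_n$, and $\W^k(\spn)$, $k+n+1=\beta^2/2$, with $\W_n$. The symbols of these algebras span $P_n[S_n]$ and $P_n[W]$ respectively.
\end{Pro}

\begin{proof}
For generic $\beta$ see \cite{FF} or \cite[Section 15.4]{FB}. We recall the passage to all $\beta$. Let $G$ be $S_n$ or $W$.

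The Miura map is always injective. It sends free generators, which can be chosen polynomial in $\beta^{\pm1}$, to elements whose symbols are basic invariants of $G$ \cite[Section 5]{A17}. The space $K_i$ has a basis that is polynomial in $\beta^{\pm1}$ and has constant symbols. So by continuity the image lies in the intersection.

Conversely, let $f$ be the symbol of an element of the intersection. Then $f$ is $G$-invariant, so $f\in P_n[\langle r\rangle]$ for every reflection $r\in G$. Off the discriminant, $\C^n\to\C^n/G$ is a Galois covering. Hence $f$ is a polynomial in the derivatives of the basic invariants, with coefficients regular off the discriminant. The map $\C^n/\langle r\rangle\to\C^n/G$ is \'etale at a general point of the mirror of $r$, so these coefficients have no poles. Thus $f\in P_n[G]$, and induction on the degree finishes the proof.
\end{proof}

Define $U_0=1,U_1,\dots,U_n$ by
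\begin{equation}\label{eq:Miura}
(h\partial+J_1)\cdots(h\partial+J_n)=\sum_jU_j\,(h\partial)^{n-j}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:U}
U_j=\sum_{i_1<\dots<i_j}(h\partial+J_{i_1})\cdots(h\partial+J_{i_j})\,1 .
\end{equation}
The coefficients of the product of the $i$th and $(i+1)$st factors in \eqref{eq:Miura} lie in $K_i$, so $U_j\in\A_n$. The symbols of $U_1,\dots,U_n$ are the elementary symmetric polynomials. Hence these elements generate $\A_n$ freely.

\subsection{Irreducible Characters}
Put $\rho_i=g+(n-i)h$. For $x\in\C^n$ let $|x\rangle$ be the top vector of the Fock module on which $(J_i)_0=x_i+\rho_i$. The eigenvalue of $(T_i)_0$ on $|x\rangle$ is $\frac14((x_i-x_{i+1})^2-h^2)$ for $i<n$, and $\frac12(x_n^2-g^2)$ for $i=n$. So for $v\in K_i$ the eigenvalue of $v_0$ is an $r_i$-invariant polynomial in $x$.

Let $\bL_n(x)$ be the irreducible graded $\W_n$-module with top $\C|x\rangle$. In the parametrization of \cite[Section 5]{A07} it is $\bL(\gamma_{\bar\lambda})$ with $\bar\lambda+\bar\rho=\beta x$.

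\begin{Th}[{\cite[Theorem 7.7.1]{A07}}]\label{Th:Arakawa}
Let $\lambda$ be a weight of $\widehat{\mathfrak{sp}}_{2n}$ of level $k$. Assume that $\bar\lambda+\bar\rho\in W(\beta x)$, and that $\langle\bar\lambda+\bar\rho,\alpha^\vee\rangle\notin\Z_{>0}$ for all positive roots $\alpha$ of $\spn$. Write $\ch L(\lambda)=\sum_\mu c_{\lambda\mu}\ch M(\mu)$, and let $\mathbf D$ be the degree operator. Then
\[
\ch\bL_n(x)=\prod_{j\ge1}(1-q^j)^{-n}\sum_\mu c_{\lambda\mu}\,q^{\langle\lambda-\mu,\mathbf D\rangle}.
\]
\end{Th}

By \cite[Theorem 1.1]{KT}, $c_{\lambda\mu}=0$ unless $\mu=w\circ\lambda$ with $w$ in the integral Weyl group of $\lambda$. In that case $c_{\lambda\mu}$ is a signed sum of values at $1$ of Kazhdan--Lusztig polynomials of this group, or of their inverses. The formula depends only on the integral real roots of $\lambda$ and on the values of $\lambda+\rho$ on their coroots.

\begin{Lem}\label{Lem:integral}
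Let $\Gamma_0=\Q\beta+\Q\beta^{-1}$ and $x,x'\in\C^n$. Suppose that for each root $\alpha$ of $\spn$ the numbers $\langle x,\alpha^\vee\rangle$ and $\langle x',\alpha^\vee\rangle$ are either equal or both outside $\Gamma_0$. Then $\ch\bL_n(x)=\ch\bL_n(x')$.
\end{Lem}

\begin{proof}
If a real root $\alpha+j\delta$ is integral for $\lambda$, then $\langle\bar\lambda+\bar\rho,\alpha^\vee\rangle\in\Q+\Q\beta^2=\beta\Gamma_0$. So one element of $W$ can be used to choose both $\lambda$ and $\lambda'$ in Theorem \ref{Th:Arakawa}. These two weights then have the same integral real roots, and the same values on their coroots. Those data determine both $c_{\lambda,w\circ\lambda}$ and $\lambda-w\circ\lambda$.
\end{proof}

\section{$\W$-Algebras of Complex Rank}\label{sec:complex}

\subsection{Polynomial Families}
For $w_1,\dots,w_l\in\pi$, let $[w_1|\dots|w_l]$ be the sequence whose $n$th term is
\[
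\sum_{1\le i_1<\dots<i_l\le n}w_1^{(i_1)}\cdots w_l^{(i_l)}\in\pi^{\otimes n}\qquad(n\ge0).
\]
The superscript indicates the tensor factor. A \emph{polynomial family} $v=(v[n])_{n\ge0}$ is a finite linear combination of such sequences.

The $w_j$ may be the vacuum. Hence a sequence of bounded weight is a polynomial family exactly when the following holds: for non-constant monomials $w_j$, the coefficient of $w_1^{(i_1)}\cdots w_l^{(i_l)}$ in $v[n]$ is a polynomial in $i_1,\dots,i_l,n$. In particular a polynomial family is determined by any infinite set of its terms.

The polynomial families form a vertex algebra $\mathscr Q$ under termwise operations. To see this, split a product of two sums according to the relative position of their indices. The family $\n=[1]$, with $\n[n]=n$, is central. The formula
\[
\Delta[w_1|\dots|w_l]=\sum_j[w_1|\dots|w_j]\otimes[w_{j+1}|\dots|w_l]
\]
gives $(\Delta v)[m,n]=v[m+n]$. So $\Delta\colon\mathscr Q\to\mathscr Q\otimes\mathscr Q$ is a coassociative homomorphism of vertex algebras. It preserves the degree, and $\Delta\n=\n\otimes1+1\otimes\n$. Define
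\[
\A=\{v\in\mathscr Q;\ v[n]\in\A_n\text{ for all }n\},\qquad
\W=\{v\in\mathscr Q;\ v[n]\in\W_n\text{ for all }n\}.
\]

\subsection{The Algebra $\A$}
Put $p_j=\sum_iJ_i^j$ and $\Lambda=\C[\partial^lp_j;\ j\ge1,\ l\ge0]$. Let $\Lambda^{\ev}\subset\Lambda$ be the differential subalgebra generated by the $p_{2j}$. In weights at most $n$ the map $\Lambda\to P_n[S_n]$ is bijective.

\begin{Pro}\label{Pro:A}
The algebra $\A$ is freely generated over $\C[\n]$ by the families $U_1,U_2,\dots$, and $\gr\A=\Lambda[\n]$. The map $\A/(\n-n)\to\A_n$ is surjective, and is bijective in weights at most $n$. Moreover $\Delta\A\subset\A\otimes\A$.
\end{Pro}

\begin{proof}
By \eqref{eq:U} we have $U_j\in\A$. The symbols of the ordered monomials in the $U_j$ and their derivatives form a basis of $\Lambda$.

Let $v\in\A$ have weight $d$, and let $\bar v$ be its component of top degree. By Proposition \ref{Pro:FF}, for $n\ge d$ the term $\bar v[n]$ is a unique linear combination of this basis. The coefficients are fixed linear combinations of the coefficients of the monomials in $J_1,\dots,J_d$ and their derivatives. So they are polynomials in $n$, and $\bar v\in\Lambda[\n]$. Induction on the degree proves the first assertion, and the second follows.

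Finally, factorizing \eqref{eq:Miura} gives
\[
\Delta U_l=\sum_{i+j+t=l}\binom{\n-i}{t}U_i\otimes(h\partial)^tU_j . \qedhere
\]
\end{proof}

\subsection{The Even Spin Subalgebra}

\begin{Pro}\label{Pro:W}
The algebra $\W$ is freely generated over $\C[\n]$ by elements $V_{2j}$, $j\ge1$, of weight $2j$ and symbol $p_{2j}$. The map $\W\to\W_n$ is surjective, and $\Delta\W\subset\A\otimes\W$.
\end{Pro}

\begin{proof}
Let $\Vir\subset\pi$ be generated by $\frac12J^2+g\partial J$. Define
\[
D\colon\A\to\A\otimes(\pi/\Vir)
\]
by applying $\Delta$ and then evaluating the second factor at $n=1$. Since $\W_n=\A_n\cap(\pi^{\otimes(n-1)}\otimes\Vir)$, we have $\W=\ker D$. The map $D$ is $\C[\n]$-linear if $\n$ acts on the target as $\n+1$. Its associated graded is the $\C[\n]$-linear extension of
\[
D_0\colon\Lambda\to\Lambda\otimes(P_1/P_1[\pm1]),\qquad f(p_j)\mapsto f(p_j+J^j).
\]

We claim that $\ker D_0=\Lambda^{\ev}$. The inclusion $\supset$ is clear. If $D_0f=0$, then $f(p_j+J^j)=f(p_j+(-J)^j)$. So $f$, as a function of the arcs $p_j(t)$, is invariant under translation by $(J(t)^j-(-J(t))^j)_j$ for every arc $J(t)$. The translations preserving a polynomial form a linear space, and the functions $\partial^l(J^j)$ are linearly independent. Hence $f$ does not involve the odd $p_j$. This proves the claim.

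Now fix a weight $d$. Lift homogeneous bases of the associated graded spaces, so that the source and target of $D$ are identified with these spaces. Then $D-D_0$ lowers the degree. Choose graded complements $C$ to $\ker D_0$ and $C'$ to $D_0C$.

The component $C[\n]\to(D_0C)[\n]$ of $D$ is invertible, because it equals $D_0$ modulo terms of lower degree. So for each homogeneous $f\in\Lambda^{\ev}_d$ there is a unique $\tilde f\in f+C[\n]$ with $D\tilde f\in C'[\n]$, and $\tilde f$ has symbol $f$. After specializing $\n$, the kernel of $D$ consists of those $\tilde f$, $f\in\Lambda^{\ev}_d$, for which $D\tilde f$ specializes to zero.

For $\n=n>d$ this kernel is $(\W_n)_d$ by Proposition \ref{Pro:A}. It has dimension $\dim\Lambda^{\ev}_d$ by Proposition \ref{Pro:FF}. So every $D\tilde f$ vanishes at all large integers, and hence is zero. Thus the $\tilde f$ span $\W_d$ over $\C[\n]$.

Put $V_{2j}=\tilde p_{2j}$. The first two assertions follow by comparing symbols. The last one follows from $(\id\otimes D)\Delta=(\Delta\otimes\id)D$.
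\end{proof}

For $\nu\in\C$ define
\[
\A(\nu)=\A/(\n-\nu),\qquad\W(\nu)=\W/(\n-\nu).
\]
We have $\gr\A(\nu)=\Lambda$, $\gr\W(\nu)=\Lambda^{\ev}$ and $\ch\A(\nu)=\Mac(q)$. Both algebras have the conformal vector $\omega=\sum_i(\frac12J_i^2+\rho_i\partial J_i)$. The coproduct induces a filtered homomorphism
\begin{equation}\label{eq:coaction}
\Delta\colon\W(\mu+\nu)\to\A(\mu)\otimes\W(\nu).
\end{equation}

\subsection{Comparison with the Algebra of Kanade and Linshaw}
This subsection is not used in the proofs of the Main Theorems.

The algebra $\W^{\ev}(c,\lambda)$ of \cite{KL} is freely generated by $L$, $W^4$ and $W^{2j}=W^4_{(1)}W^{2j-2}$ $(j\ge3)$. Its structure constants lie in $\C[c,\lambda]$. For $n\ge2$ and generic $k$, the algebra $\W^k(\spn)$ is the simple quotient of some $\W^{\ev}(c,\lambda)$.

\begin{Pro}\label{Pro:KL}
There are dense Zariski open sets of pairs $(\beta,\nu)$ and of pairs $(c,\lambda)$ with the following property. Each $\W(\nu)$ from the first set is isomorphic to some $\W^{\ev}(c,\lambda)$, and each $\W^{\ev}(c,\lambda)$ from the second is isomorphic to some $\W(\nu)$.
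\end{Pro}

\begin{proof}
By Wick's theorem $(V_4)_{(1)}V_{2j}$ has symbol $8j\,p_{2j+2}$. So $\W(\nu)$ is generated by $\omega$ together with any $w\in\W(\nu)_4$ whose coefficient of $V_4$ is non-zero. The construction of the $V_{2j}$ is polynomial in $\beta^{\pm1}$.

Let $Z_d$ be the variety of tuples $(\beta,\nu,c,\lambda,w)$, with $w$ as above, such that $L\mapsto\omega$, $W^4\mapsto w$ respects the operator product relations of weight at most $d$. The decreasing sequence $Z_d$ stabilizes at some $Z$. A point of $Z$ gives a homomorphism $\W^{\ev}(c,\lambda)\to\W(\nu)$ \cite{DK}. It is surjective, and so bijective by comparison of characters.

The map $\W(n)\to\W_n$ is bijective in weights at most $2n$. Hence $Z$ has a point over $(\beta,n)$ for $n$ large and $\beta$ generic. So the image of $Z$ in the $(\beta,\nu)$-plane is dense. For each large $n$ these points fill a dense subset of a curve in the $(c,\lambda)$-plane. The curves are distinct, since the simple quotient at a very general point determines $n$. So the second image is dense too. Both images are constructible.
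\end{proof}

\section{Irreducible Highest Weight Representations}\label{sec:hw}

\subsection{The Zhu Algebra}
We use three standard facts on the Zhu algebra $\Zhu(V)$ of a $\Z_{\ge0}$-graded vertex algebra $V$; see \cite{Zhu,FZ} and \cite[Section 3]{A07}.
\begin{itemize}
\item Passing to the top is a bijection from irreducible graded $V$-modules to irreducible $\Zhu(V)$-modules.
\item A product of modes of total degree zero acts on the tops of all graded modules as one and the same element of $\Zhu(V)$.
\item $\Zhu(V)$ is spanned by the ordered monomials in the classes of a set of strong generators.
\end{itemize}

For a linear functional $X$ on $\C[x]$ put $\xi_j=X(x^j)$. To $x\in\C^n$ attach the functional $f\mapsto\sum_if(x_i)$. We say that it has \emph{finite rank} $n$. For every $n_0$, the functionals of finite rank $n\ge n_0$ are Zariski dense in any finite set of the coordinates $\xi_j$.

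Let $v\in\A$. The eigenvalues of $v[n]_0$ on $|x\rangle$ are symmetric polynomials of bounded degree. Their coefficients are polynomial in $n$ and in the indices. As in Proposition \ref{Pro:A}, they are the values of a unique element $\chi(v)\in\C[\xi_0,\xi_1,\dots]$. For $v\in\W$ they are even in every $x_i$, so $\chi(v)\in\C[\xi_0,\xi_2,\xi_4,\dots]$.

\begin{Pro}\label{Pro:Zhu}
The map $\chi$ induces isomorphisms $\Zhu(\A(\nu))\cong\C[\xi_1,\xi_2,\dots]$ and $\Zhu(\W(\nu))\cong\C[\xi_2,\xi_4,\dots]$, where $\xi_0=\nu$.
\end{Pro}

\begin{proof}
The map $\chi$ is a homomorphism of Zhu algebras, because it is so at each finite rank. Give $\xi_j$ the degree $j$. The leading terms of $\chi(U_j)$ and $\chi(V_{2j})$ are the $j$th elementary symmetric function and $\xi_{2j}$. So the spanning set of ordered monomials is mapped to a basis.
\end{proof}

An irreducible module over a commutative algebra of countable dimension is one-dimensional. Hence the irreducible graded $\W(\nu)$-modules are the modules $\bL(X)$ with one-dimensional top, where $X$ is a functional on $\C[x^2]$ with $X(1)=\nu$. If $X$ has finite rank, then $\bL(X)$ is the pull-back of $\bL_n(x)$.

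Let $w$ and $w'$ be products of modes of $\W$ which respectively raise and lower the degree by $d$. The eigenvalue of $w'w$ on the top is a polynomial $G_d(w',w)$ in the $\xi_{2j}$, $j\ge0$. A vector of $\bL(X)_d$ vanishes if and only if all the $w'$ annihilate it. This gives the following.

\begin{Lem}\label{Lem:rank}
The dimension of $\bL(X)_d$ is the rank of the matrix $G_d(X)$. In particular it is lower semicontinuous in the Zariski topology on any polynomial family of highest weights. The same holds for $\A$.
\end{Lem}

\subsection{Tensor Products and Shifts}\label{sub:tensor}
Let $M'$ and $M''$ be graded modules over $\A(\mu)$ and $\W(\nu)$, with one-dimensional tops of weights $X'$ and $X''$. By \eqref{eq:coaction}, $M'\otimes M''$ is a $\W(\mu+\nu)$-module. Its top has the weight
\begin{equation}\label{eq:tensor}
f\mapsto X'\bigl(f(x-\nu h)\bigr)+X''(f).
\end{equation}
Indeed, this is a polynomial identity, and in finite rank it follows from the definition of $\rho_i$.

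Let $\OO=\C[\eta^{\pm1},\partial\eta,\partial^2\eta,\dots]$, regarded as a commutative vertex algebra with $\eta$ of weight $1$. The substitution $J_i\mapsto J_i+\eta$ defines a homomorphism $\sigma\colon\A\to\A\otimes\OO$, since \eqref{eq:Miura} gives
\[
\sigma(U_l)=\sum_{j\le l}\binom{\n-j}{l-j}U_j\otimes(h\partial+\eta)^{l-j}1 .
\]
For $t\in\C$ and a graded $\A(\mu)$-module $M$, we obtain a new module $M^t$ on the same graded space by putting $\eta(z)=t/z$. Only non-negative powers of $\eta$ occur in $\sigma$, so $t=0$ is allowed. If the top of $M$ has weight $X$, then that of $M^t$ has weight $f\mapsto X(f(x+t))$.

\subsection{Rational Highest Weights}
Put $(\delta F)(x)=F(x+\frac h2)-F(x-\frac h2)$. The operator $\delta$ is surjective on $\C[x]$, and it maps the odd polynomials bijectively onto the even ones.

So $X\mapsto\varphi_X$ is a bijection from the functionals on $\C[x^2]$ onto the series $\varphi\in1+u^{-1}\C[[u^{-1}]]$ with $\varphi(u)\varphi(-u)=1$. Such a series is rational if and only if it has the form in Main Theorem \ref{Main1} (iii). The number of factors can be made even by adding $a_i=0$. The corresponding functional is
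\begin{equation}\label{eq:Xa}
X_a(\delta F)=\sum_iF(a_i)\qquad(F\text{ odd}).
\end{equation}

Write $a\sqcup c$ for the concatenation of two tuples. For odd $F$ and an integer $m>0$ we have
\[
F(a)+F(mh-a)=\sum_{j=1}^m(\delta F)\bigl(a-(j-\tfrac12)h\bigr).
\]
Therefore
\begin{equation}\label{eq:finite}
\bL\bigl(a\sqcup(mh-a)\bigr)=\bL_{|m|}(x(a,m))\qquad(a\in\C^{2s},\ m\in\Z_{>0}^{2s}).
\end{equation}

The vacuum module of $\A_n$ has $x_i=-\rho_i$. So the vacuum module of $\A(\mu)$ has the highest weight $\delta F\mapsto F(b)-F(b-\mu h)$. Together with Section \ref{sub:tensor} this proves the following.

\begin{Lem}\label{Lem:add}
Let $\nu=\sum_ia_i/h$ and $\mu,t\in\C$. The top of $\A(\mu)^t\otimes\bL(a)$ has the weight $X_{a\sqcup(c_1,c_2)}$, where
\[
c_1=b+t-\nu h,\qquad c_2=\mu h-c_1 .
\]
Every pair $(c_1,c_2)$ arises in this way.
\end{Lem}

\begin{Co}\label{Co:upper}
For all $a\in\C^{2s}$ and $c\in\C^{2l}$ we have $\ch\bL(a\sqcup c)\le\Mac(q)^l\ch\bL(a)$. In particular $\ch\bL(a)\le\Mac(q)^s$.
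\end{Co}

\begin{proof}
The module $\bL(a\sqcup(c_1,c_2))$ is a subquotient of the tensor product in Lemma \ref{Lem:add}. Induction gives the first inequality. For the second, start from the empty tuple, whose module is the one-dimensional module over $\W_0=\C$.
\end{proof}

\section{Proof of Main Theorem \ref{Main1}}\label{sec:one}

Corollary \ref{Co:upper} shows that (iii) implies (i), and (i) trivially implies (ii). It remains to deduce (iii) from (ii).

\subsection{The Assertion to Be Proved}
Let $G_{ij}\in\C[\xi_0,\xi_2,\dots]$ be the eigenvalue of $(V_{2i})_1(V_{2j})_{-1}$ on the top. Define $\theta_j\in\C[\xi_0,\xi_2,\dots]$ by
\begin{equation}\label{eq:theta}
\sum_{j\ge0}\theta_ju^{-2j}=u\,\frac{(u-b)\varphi_X(u)-(u+b)}{(u-b)\varphi_X(u)+(u+b)} .
\end{equation}
The right side is even in $u$, because $\varphi_X(-u)=\varphi_X(u)^{-1}$.

\begin{Pro}\label{Pro:Hankel}
For each $l\ge1$ there is a non-zero constant $C_l$ such that
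\[
\det(G_{ij})_{1\le i,j\le l}=C_l\det(\theta_{i+j-1})_{1\le i,j\le l}.
\]
\end{Pro}

Assume this, and suppose that $\dim\bL(X)_1<\infty$. Then the matrix $(G_{ij}(X))$ has finite rank, so the Hankel determinants of $(\theta_j(X))$ vanish for all large $l$. By Kronecker's theorem \cite[Chapter I]{Sa}, the series \eqref{eq:theta} is rational. Hence so is $\varphi_X$, and this is (iii).

By Zariski density it is enough to prove Proposition \ref{Pro:Hankel} in finite rank $n\ge l$, with $C_l$ independent of $n$. We fix such an $n$.

\subsection{Vectors of Degree One}
For $v\in\pi^{\otimes n}$ define $E^\pm(v)\in\C[x_1,\dots,x_n]^n$ by
\[
v_{-1}|x\rangle=\sum_iE_i^+(v)(J_i)_{-1}|x\rangle,\qquad v_1(J_i)_{-1}|x\rangle=E_i^-(v)|x\rangle .
\]
Then $G_{ij}=E^-(V_{2i})\cdot E^+(V_{2j})$.

The entry $E_i^\pm(v)$ is the coefficient of $\epsilon$ in the differential polynomial $v$, evaluated on $J_j(z)=(x_j+\rho_j)/z+\epsilon\,\delta_{ij}z^{-1\pm1}$ at $z=1$. In particular
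\[
E^\pm(T_i)=\tfrac12(x_i-x_{i+1}\pm h)\,\alpha_i\quad(i<n),\qquad E^\pm(T_n)=(x_n\pm g)\,e_n .
\]
Let $\mathscr E_i^\pm$ be the $\C[x]^{r_i}$-module spanned by $E^\pm(T_i)$ and the constant vectors orthogonal to $\alpha_i$. The degree one part of a Virasoro Verma module is spanned by $L_{-1}$ applied to the top. Therefore $E^\pm(K_i)\subset\mathscr E^\pm_i$.

Put $\mathscr E^\pm=\bigcap_{i\le n}\mathscr E_i^\pm$. This is a $\C[x]^W$-module containing $E^\pm(\W_n)$. If we regard vectors as $1$-forms, the leading homogeneous part of any element of $\mathscr E^\pm$ is $W$-invariant.

We now write down a basis of $\mathscr E^\pm$. Apply \eqref{eq:Miura}, with $J_j(z)$ as above, to $z^\kappa$, and put $u=h\kappa+g\pm h/2$. We find that the vector with entries
\[
E_i^\pm(u)=\prod_{j<i}(u+x_j\pm\tfrac h2)\prod_{j>i}(u+x_j\mp\tfrac h2)
\]
is a $\C[u]$-linear combination of the $E^\pm(U_j)$. Set
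\[
A^\pm(u)=(u\pm b)\prod_j(u-x_j\mp\tfrac h2)\,E^\pm(u).
\]
Its coefficients lie in $\mathscr E_i^\pm$ for all $i<n$. Its entries are
\begin{equation}\label{eq:Apm}
A_i^\pm(u)=(u\pm b)(u-x_i\mp\tfrac h2)\prod_{j<i}\bigl(u^2-(x_j\pm\tfrac h2)^2\bigr)\prod_{j>i}\bigl((u\mp\tfrac h2)^2-x_j^2\bigr).
\end{equation}
Let $B^\pm(u)=\sum_{j=1}^n\varepsilon_j^\pm u^{2n-2j+1}$ be the part of $A^\pm(u)$ that is odd in $u$.

\begin{Lem}\label{Lem:basis}
For $j\le n$, the vector $E^\pm(V_{2j})+2j\,\varepsilon_j^\pm$ is a $\C[x]^W$-linear combination of $\varepsilon^\pm_1,\dots,\varepsilon_{j-1}^\pm$.
\end{Lem}

\begin{proof}
For $i<n$ the entry \eqref{eq:Apm} is even in $x_n$. The odd part of $(u\pm b)(u-x_n\mp\frac h2)$ is $-u(x_n\pm g)$. So $\varepsilon_j^\pm\in\mathscr E_n^\pm$, and hence $\varepsilon_j^\pm\in\mathscr E^\pm$.

Put $Y(u)=\prod_j(u^2-x_j^2)$. The leading part of $B^\pm(u)$ in $(u,x)$ is $\frac u2\,d_xY(u)$. Thus $\varepsilon_j^\pm$ has degree $2j-1$. Its leading part is $\frac12(-1)^j$ times the differential of the $j$th elementary symmetric polynomial in the $x_i^2$. These differentials form a basis of the $W$-invariant $1$-forms over $\C[x]^W$ \cite{So}.

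By induction on the degree, an element of $\mathscr E^\pm$ of degree at most $2j-1$ is a combination of $\varepsilon^\pm_1,\dots,\varepsilon^\pm_j$, with a constant coefficient of $\varepsilon_j^\pm$. The leading part of $E^\pm(V_{2j})$ is $d\sum_ix_i^{2j}$. By Newton's identity the constant is $-2j$.
\end{proof}

\subsection{Computation of the Determinant}
We have
\[
(u+x_j+\tfrac h2)(w+x_j-\tfrac h2)-(u+x_j-\tfrac h2)(w+x_j+\tfrac h2)=h(w-u).
\]
So the sum $h(w-u)E^+(u)\cdot E^-(w)$ telescopes to
\[
\prod_j(u+x_j+\tfrac h2)(w+x_j-\tfrac h2)-\prod_j(u+x_j-\tfrac h2)(w+x_j+\tfrac h2).
\]

Write $(u-b)Y(u+\frac h2)=uR(u^2)+S(u^2)$. Then $R$ is monic of degree $n$, and $(u+b)Y(u-\frac h2)=uR(u^2)-S(u^2)$. It follows that
\begin{multline*}
h(w^2-u^2)A^+(u)\cdot A^-(w)=(w+u)(u+b)(w-b)\,H(u^2,w^2)\\
-(w+u)\bigl(uR(u^2)-S(u^2)\bigr)\bigl(wR(w^2)+S(w^2)\bigr)
\end{multline*}
for some polynomial $H$. No monomial of $(w+u)(u+b)(w-b)$ is odd in both $u$ and $w$. Taking the part that is odd in both variables, we obtain
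\[
B^+(u)\cdot B^-(w)=uw\,\frac{R(u^2)S(w^2)-S(u^2)R(w^2)}{h(u^2-w^2)} .
\]

In finite rank $\varphi_X(u)=Y(u+\frac h2)/Y(u-\frac h2)$, so the series \eqref{eq:theta} is $S(u^2)/R(u^2)$. Therefore
\[
\frac{B^+(u)}{uR(u^2)}\cdot\frac{B^-(w)}{wR(w^2)}=\frac1h\sum_{i,j\ge1}\theta_{i+j-1}u^{-2i}w^{-2j}.
\]
Division by the monic polynomial $R$ changes the vectors $\varepsilon_j^\pm$ by a unitriangular matrix. So
\[
\det(\varepsilon_i^-\cdot\varepsilon_j^+)_{i,j\le l}=h^{-l}\det(\theta_{i+j-1})_{i,j\le l}.
\]
By Lemma \ref{Lem:basis}, Proposition \ref{Pro:Hankel} holds with $C_l=4^l(l!)^2h^{-l}$. This completes the proof of Main Theorem \ref{Main1}. \qed

\section{Generic Irreducibility}\label{sec:generic}

\subsection{The Vacuum Module of $\A(\mu)$}

\begin{Pro}\label{Pro:simple}
For all but countably many $\mu$, the vacuum module $\A(\mu)$ is irreducible.
\end{Pro}

\begin{proof}
We study vacuum expectation values in $\A_n$ as $n\to\infty$. By \eqref{eq:U}, the degree $l$ part of $U_j$ has coefficients $O(n^{j-l})$, and $l\ge1$. The linear part of $U_j$ is
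\[
h^{j-1}\sum_i\binom{i-1}{j-1}\partial^{j-1}J_i .
\]

Consider a fixed product of modes of the normalized fields $n^{1/2-j}U_j$, with $r$ factors, and compute its expectation value by Wick's theorem. Suppose that the parts chosen from the factors have total degree $2e$. The contractions leave at most $n^e$ choices of indices, so the contribution is $O(n^{r/2-2e+e})$. Now $2e\ge r$, with equality only if all the chosen parts are linear. So only the linear parts survive in the limit.

Their covariances are Riemann sums. Hence the expectation value converges to that of the corresponding modes of the fields
\[
\frac{h^{j-1}}{(j-1)!}\,\partial^{j-1}J[\tau^{j-1}]\qquad(j\ge1).
\]
Here the $J[f]$, $f\in\C[\tau]$, are Heisenberg currents for the form $\int_0^1f_1f_2\,d\tau$.

Let $f_0,f_1,\dots$ be the orthonormal polynomials for this form. By triangularity, the modes of the limiting fields span the same space as the modes of the fields $\partial^{j-1}J[f_{j-1}]$. This space contains the operators $J[f_{j-1}]_{\pm m}$ with $m\ge j$, and it involves no other creation operators. So it generates from the vacuum an irreducible Fock space of character $\Mac(q)$.

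Consequently, for each $d$, some minor of size $\dim\A(\mu)_d$ of the vacuum Gram matrix in degree $d$ is non-zero when $\mu$ is a large integer. This minor is a polynomial in $\mu$. The assertion follows from Lemma \ref{Lem:rank}.
\end{proof}

\subsection{A Density Lemma}
Fix $\mu,\nu\in\C$. Put $\mathscr T=\A(\mu)\otimes\W(\nu)\otimes\OO$, and let
\[
\Theta\colon\W(\mu+\nu)\to\mathscr T
\]
be $\Delta$ followed by $\sigma$ on the first factor. Let $\mathscr S=\OO\cdot\Theta(\W(\mu+\nu))$, which is a vertex subalgebra of $\mathscr T$.

Grade $\OO$ by \emph{order}, giving each $\partial^l\eta$ the order $1$ and $\eta^{-1}$ the order $-1$. Let $\mathscr T_{<0}\subset\mathscr T$ be the part of negative order.

\begin{Lem}\label{Lem:dense}
We have $\mathscr T=\mathscr S+\mathscr T_{<0}$.
\end{Lem}

\begin{proof}
Filter $\mathscr T$ by \emph{total degree}, the sum of the degree and the order. Denote the filtration by $F$. Then $F_{-1}\mathscr T\subset\mathscr T_{<0}$ and $\gr\mathscr T=\Lambda\otimes\Lambda^{\ev}\otimes\OO$.

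Write $p'_l$ and $p''_l$ for the generators of the first two factors, with $p_0'=\mu$ and $p''_0=\nu$. The symbol of $\Theta(V_{2j})$ is
\[
\sum_l\binom{2j}{l}\eta^{2j-l}p'_l+p''_{2j}.
\]
So for every even polynomial $H$ and every $j$, the differential algebra $\gr\mathscr S$ contains the element
\begin{equation}\label{eq:approx}
\sum_{l\ge0}\frac{\eta^{j-l}}{l!}\bigl(H^{(l)}(1)\,p'_l+H^{(l)}(0)\,p''_l\bigr),
\end{equation}
which is homogeneous of total degree $j$.

Call a homogeneous element $y\in\gr\mathscr T$ \emph{approximable} if, for every $N$, it differs from an element of $\gr\mathscr S$ of the same total degree by terms of order less than $-N$.

An even polynomial can have any prescribed finite jet at $1$, together with any prescribed even finite jet at $0$. In \eqref{eq:approx}, take $H\equiv(x-1)^j$ at $1$ and $H\equiv0$ at $0$, both to high order. This shows that $p'_j$ is approximable. For even $j$, taking $H\equiv0$ at $1$ and $H\equiv x^j$ at $0$ shows that $p''_j$ is approximable.

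Elements of $\OO$ are approximable, and $\partial$ preserves approximability. Products preserve it too, because an element of total degree $e$ involves only orders at most $e$. Hence every homogeneous element is approximable.

It follows that $F_e\mathscr T\subset\mathscr S+\mathscr T_{<0}+F_{e-1}\mathscr T$ for all $e$. Iterating this down to $F_{-1}\mathscr T$ proves the lemma.
\end{proof}

\subsection{Tensor Products with a Large Shift}

\begin{Pro}\label{Pro:tensor}
Let $M'$ and $M''$ be irreducible quasi-finite graded modules over $\A(\mu)$ and $\W(\nu)$. Let $X_t$ be the weight of the top of $(M')^t\otimes M''$, and fix $d$. For $|t|$ large,
\[
\ch\bL(X_t)\equiv\ch M'\cdot\ch M''\pmod{q^{d+1}} .
\]
\end{Pro}

\begin{proof}
The inequality $\le$ holds because $\bL(X_t)$ is a subquotient of the tensor product.

Let $\mathscr T$ act on $M=M'\otimes M''$ with $\eta(z)=t/z$. The action of $\W(\mu+\nu)$ through $\Theta$ is its action on $(M')^t\otimes M''$. An element of $\OO$ of order $e$ and weight $\Delta$ acts as a constant times $t^ez^{-\Delta}$.

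Apply Lemma \ref{Lem:dense} to a homogeneous element $v\in\A(\mu)\otimes\W(\nu)$. All three spaces in that lemma are graded by weight. So each mode $v_m$ equals a linear combination of modes $\Theta(v')_m$, with coefficients depending on $t$, plus a finite sum of negative powers of $t$ times fixed operators.

Let $e\le d$. The Gram matrix of $M_e$ over $\A(\mu)\otimes\W(\nu)$ has rank $\dim M_e$, since $M'$ and $M''$ are irreducible. Choose a non-zero minor of this size. It involves finitely many products of modes. Replace each mode in them by the corresponding combination of modes of $\W(\mu+\nu)$. The minor changes by $O(t^{-1})$, so it remains non-zero for $|t|$ large.

Thus $G_e(X_t)$ has rank at least $\dim M_e$, and Lemma \ref{Lem:rank} applies.
\end{proof}

\section{Characters}\label{sec:char}

\subsection{The Exceptional Set}
For $a\in\C^{2s}$ and $l,d\ge0$, let $Z(a,l,d)$ be the set of $c\in\C^{2l}$ such that
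\[
\ch\bL(a\sqcup c)\not\equiv\Mac(q)^l\ch\bL(a)\pmod{q^{d+1}} .
\]

\begin{Pro}\label{Pro:closed}
The set $Z(a,l,d)$ is a proper Zariski closed subset of $\C^{2l}$.
\end{Pro}

\begin{proof}
By Corollary \ref{Co:upper}, it is the set where one of finitely many dimensions falls below a fixed upper bound. So it is closed, by Lemma \ref{Lem:rank} and \eqref{eq:Xa}.

To find a point outside it, choose $\mu$ as in Proposition \ref{Pro:simple}. By Lemma \ref{Lem:add} and Proposition \ref{Pro:tensor}, there is a pair $(c_1,c_2)$ with
\[
\ch\bL(a\sqcup(c_1,c_2))\equiv\Mac(q)\ch\bL(a)\pmod{q^{d+1}}.
\]
Repeat this $l$ times.
\end{proof}

Since $h\ne0$, the points $mh-a$ with $m\in\Z_{>0}^{2s}$ are Zariski dense in $\C^{2s}$. Hence \eqref{eq:finite}, Corollary \ref{Co:upper} and Proposition \ref{Pro:closed} give, coefficient by coefficient,
\begin{equation}\label{eq:max}
\Mac(q)^s\ch\bL(a)=\max_{m\in\Z_{>0}^{2s}}\ch\bL_{|m|}(x(a,m))\qquad\text{for all }a\in\C^{2s}.
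\end{equation}
Applying this formula to longer tuples, we can locate the exceptional set.

\begin{Pro}\label{Pro:hyper}
Let $\Gamma$ be the $\Q$-span of $\beta$, $\beta^{-1}$ and the $a_i$. Then $Z(a,l,d)$ is contained in a finite union of hyperplanes of the form $c_i=\gamma$ or $c_i\pm c_j=\gamma$, with $i\ne j$ and $\gamma\in\Gamma$.
\end{Pro}

\begin{proof}
Call $c$ \emph{separated} if it lies on no hyperplane of this form. Let $c$ and $c'$ be separated, and fix $m\in\Z_{>0}^{2s+2l}$.

We compare the values of a coroot on $x(a\sqcup c,m)$ and on $x(a\sqcup c',m)$. They are equal if the coroot involves only entries coming from $a$. They are also equal if the coroot is the difference of two entries of one string. In every other case both values lie outside $\Gamma$, which contains $\Gamma_0$.

By Lemma \ref{Lem:integral}, the two modules of finite rank have the same character. This holds for all $m$. So \eqref{eq:max}, applied to $a\sqcup c$ and $a\sqcup c'$, gives
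\[
\ch\bL(a\sqcup c)=\ch\bL(a\sqcup c').
\]

The group $\Gamma$ is countable, so the separated points are Zariski dense. By Proposition \ref{Pro:closed}, one of them lies outside $Z(a,l,d)$. Hence all of them do. Each irreducible component of $Z(a,l,d)$ is therefore covered by countably many of the hyperplanes, and so lies in one of them.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main2}]
The inequality is contained in \eqref{eq:max}. By \eqref{eq:finite}, equality holds modulo $q^{d+1}$ unless $mh-a\in Z(a,s,d)$. By Proposition \ref{Pro:hyper}, this can happen only if one of the numbers $m_i$ or $m_i\pm m_j$ $(i\ne j)$ belongs to a certain finite set, which depends on $\beta$, $a$ and $d$. Take $N$ larger than the absolute values of the elements of that set.
\end{proof}

\subsection{Consequences}
Combining Main Theorem \ref{Main2} with Theorem \ref{Th:Arakawa} gives the character formula in terms of affine Lie algebras.

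\begin{Co}\label{Co:KL}
Let $\lambda(m)$ be a weight of $\widehat{\mathfrak{sp}}_{2|m|}$ attached to $x(a,m)$ as in Theorem \ref{Th:Arakawa}. Then
\[
\ch\bL(a)=\lim_{m\to\infty}\ \prod_{j\ge1}(1-q^j)^{sj-|m|}\sum_\mu c_{\lambda(m)\mu}\,q^{\langle\lambda(m)-\mu,\mathbf D\rangle},
\]
where the limit is taken as in Main Theorem \ref{Main2}.
\end{Co}

\begin{Co}
Let $\nu\in\C$.
\begin{enumerate}
\item The simple quotient of $\W(\nu)$ is $\bL(b,\nu h-b)$. Its character is given by Corollary \ref{Co:KL} with $s=1$.
\item Let $V$ be a strongly finitely generated quotient of $\W(\nu)$. Every irreducible graded $V$-module is isomorphic to some $\bL(a)$, so its character is given by Corollary \ref{Co:KL}.
\item Let $a\in\C^{2s}$. If none of the numbers $a_i$ and $a_i\pm a_j$ $(i\ne j)$ lies in $\Q\beta+\Q\beta^{-1}$, then $\ch\bL(a)=\Mac(q)^s$.
\end{enumerate}
\end{Co}

\begin{proof}
(i) The vacuum has the weight $\delta F\mapsto F(b)-F(b-\nu h)$.

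(ii) Such a module is some $\bL(X)$. Its degree one part is spanned by the modes $v_{-1}$ of the finitely many strong generators, applied to the top. Main Theorem \ref{Main1} therefore applies.

(iii) Apply Proposition \ref{Pro:hyper} to the empty tuple, with $l=s$ and all $d$.
\end{proof}

\end{document}
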